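\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FL}{F\!L}

\begin{document}

\title{RESOLUTIONS FOR GAUSSIAN MONOIDS BY CONJUGATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dehornoy and Lafont that
finitely generated locally left Gaussian monoids are of type~$\FL$,
with the same bound on the length of the resolution. The resolution is
obtained from a direct sum of chain complexes of simplices by a
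unitriangular change of basis, so it is exact by construction.
\end{abstract}

\maketitle

\section*{Introduction}

Least common multiples (lcm's) entered the homology of Artin groups
with the work of Squier~\cite{Squ}, who resolved the trivial
module~$\ZZ$ over an Artin monoid by free modules indexed by the sets
of generators that have a common multiple. His boundary operator is a
deformation of a simpler one, its top degree part, and it is written
down using the Coxeter relations. Dehornoy and Lafont~\cite{DeL} showed
that finite free resolutions exist under divisibility assumptions
alone. They consider \emph{locally left Gaussian} monoids, those in
which right cancellation holds, left division is well founded, and two
elements with a common left multiple have a left lcm. Such a monoid is
not required to have a length function or a Garside element.

Seeing obstacles to an extension of Squier's method, Dehornoy and
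Lafont took another route, close to that of Kobayashi for rewriting
systems~\cite{Kob}. Their \emph{order resolution} is built together
with a contracting homotopy and a reduction map, under a two-part
induction hypothesis that involves a lexicographic preordering of the
chains. Each degree requires one recursive definition and two proofs by
induction along this preordering. Garnier's extension to
categories~\cite{Gar} follows the same pattern. Other methods are
available for Garside groups~\cite{CMW}, for Artin monoids~\cite{Ozo},
and for monoids with a factorability structure~\cite{HeO}, but we know
of no earlier proof of the general result that is simpler than the
original one.

Here we return to Squier's point of view. The top degree complex makes
sense for every locally left Gaussian monoid~$M$. It is exact because
it is a direct sum of chain complexes of simplices, but it resolves the
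wrong module: the nontrivial elements of~$M$ act on~$\ZZ$ by~$0$
instead of~$1$. Writing $\delta_n$ for its boundary maps, we look for
the correct ones in the form
$$\partial_n = u_{n-1}^{-1} \, \delta_n \, u_n,$$
where $u_n$ is a unitriangular automorphism of the underlying
\emph{abelian group}. Any such maps form an exact complex. It only
remains to choose the~$u_n$ so that the~$\partial_n$ are
$\ZZ M$-linear, and this is a short induction on~$n$. We need neither a
contracting homotopy for~$\partial_*$ nor a notion of reducible chain,
and well founded induction occurs once, to sum a geometric series. In
this way we obtain

\begin{thrm}[Dehornoy--Lafont]\label{T:Main}
Every finitely generated locally left Gaussian monoid~$M$ is of
type~$\FL$: the trivial module~$\ZZ$ has a resolution of finite length
by finitely generated free left $\ZZ M$-modules.
\end{thrm}

\begin{coro}\label{C:Main}
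Garside groups are of type~$\FL$.
\end{coro}

The ingredients have a history. For commutative monomials, the top
degree complex is Taylor's resolution~\cite{Tay}, and the smaller
complex of Section~\ref{S:Order} is Lyubeznik's~\cite{Lyu}; the proofs
of exactness by simplices and cones are the usual
ones~\cite{BPS, Mer}. Complexes of this kind over noncommutative
monoids appear in~\cite{Squ, AlN, JVN, YaZ}. Lifting a resolution from
its leading terms is also a classical idea~\cite{Ani, DoK, ChS}, and it
is familiar in homological perturbation theory that a small
perturbation of a contractible complex is conjugate to it
(compare~\cite{BaL}). Our contribution is to use conjugation to produce
the unknown boundary operator and its exactness in a single step, and
to observe that left divisibility is the only filtration this requires.
No result from these papers is used in the proofs of
Theorem~\ref{T:Main} and Corollary~\ref{C:Main}.

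Section~\ref{S:Monoids} contains the definitions and the geometric
series lemma. The theorem and its corollary are proved in
Section~\ref{S:Conj}. In Section~\ref{S:Order}, we recover the ranks
and the length of the order resolution, and we work out an example.

\section{Monoids and gradings}\label{S:Monoids}

\subsection{Locally left Gaussian monoids}

For $x$, $y$ in a monoid~$M$, we write $x \sqsubset y$ if $y = xz$ for
some $z \ne 1$. Clearly,
\begin{equation}\label{E:Compat}
x \sqsubset y \quad\text{implies}\quad tx \sqsubset ty
\quad\text{for every $t$ in $M$.}
\end{equation}
The elements of~$Mx$ are the \emph{left multiples} of~$x$, and $x$ is a
\emph{right divisor} of each of them.

\begin{defi}
A monoid~$M$ is \emph{left Noetherian} if it contains no infinite
sequence $x_1 \sqsupset x_2 \sqsupset \cdots$. It is \emph{locally left
Gaussian} if, moreover, it is right cancellative\footnote{In the arXiv
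version of~\cite{DeL}, the formula that follows the words ``right
cancellative'' has its factors interchanged. The property used there,
for instance to define left complements, is the one stated here.}
($xz = yz$ implies $x = y$) and every nonempty intersection
$Mx \cap My$ has the form~$Mz$.
\end{defi}

In a left Noetherian monoid, $xy = 1$ forces $x = y = 1$, for otherwise
we would have $1 \sqsupset x \sqsupset 1 \sqsupset \cdots$. In
particular, $\sqsubset$ is transitive.

If $M$ is locally left Gaussian and a finite subset~$A$ of~$M$ has a
common left multiple, then, by induction on~$|A|$, its common left
multiples form a set~$Mm_A$. The element~$m_A$ is unique, by right
cancellation and the previous observation. It is the \emph{left lcm}
of~$A$. Note that $m_\emptyset = 1$.

\subsection{Lowering maps}

Let $M$ be a left Noetherian monoid. A \emph{graded group} is an
abelian group with a decomposition $C = \bigoplus_{x \in M} C(x)$. The
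elements of~$C(x)$ are said to have \emph{height}~$x$.

\begin{defi}
A $\ZZ$-linear map $f : C \to C'$ of graded groups is
\emph{homogeneous} if it maps each~$C(x)$ into~$C'(x)$, and
\emph{lowering} if it maps each~$C(x)$ into
$\bigoplus_{y \sqsubset x} C'(y)$. An endomorphism~$u$ of~$C$ is
\emph{unitriangular} if $u - \id$ is lowering.
\end{defi}

A sum of lowering maps is lowering, and so is the composite, in either
order, of a lowering map with a lowering or homogeneous one.

\begin{lemm}\label{L:Inverse}
A unitriangular endomorphism has a unitriangular inverse.
\end{lemm}

\begin{proof}
Write it as $\id - f$ with $f$ lowering. If $c$ has height~$x$, then
$f(c)$ is a finite sum of elements of heights~$\sqsubset x$. So, by
$\sqsubset$-induction on~$x$, some power of~$f$ kills~$c$. Hence
$\id + f + f^2 + \cdots$ is well defined, and it is the required
inverse.
\end{proof}

A \emph{graded free module} is a free left $\ZZ M$-module with a basis
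whose elements~$e$, called \emph{cells}, are given heights~$m_e$
in~$M$. It is a graded group, the element~$xe$ of its $\ZZ$-basis
having height~$xm_e$. The simplest example is $\ZZ M$, with the single
cell~$1$ of height~$1$. We denote by~$\ZZ_0$ the group~$\ZZ$, placed in
height~$1$, on which every $x \ne 1$ acts by zero.

\begin{defi}
A \emph{graded resolution} is an exact sequence of homogeneous
$\ZZ M$-linear maps
$$\cdots \xrightarrow{\ \delta_2\ } C_1 \xrightarrow{\ \delta_1\ } C_0
\xrightarrow{\ \delta_0\ } \ZZ_0 \longrightarrow 0$$
in which the~$C_n$ are graded free modules, $C_0 = \ZZ M$, and
$\delta_0(1) = 1$.
\end{defi}

\section{The conjugate resolution}\label{S:Conj}

We first write down a graded resolution, using lcm's and right
cancellation. Then we turn it into a resolution of the trivial module,
using Noetherianity.

\subsection{The Taylor complex}\label{SS:Taylor}

Let $M$ be locally left Gaussian, and let $\XX$ be a generating set
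of~$M$ with $1 \notin \XX$, linearly ordered so as to fix signs. For
$x$ in~$M$, let $\XX(x)$ be the set of right divisors of~$x$ that lie
in~$\XX$. It is empty exactly when $x = 1$.

\begin{defi}
For $n \ge 0$, let $T_n$ be the free abelian group on the
pairs~$(x, A)$, where $x \in M$ and $A$ is an $n$-element subset
of~$\XX(x)$. We give $(x, A)$ the height~$x$, and let $M$ act by
$y(x, A) = (yx, A)$. For $n \ge 1$ and $A = \{a_1 < \cdots < a_n\}$, we
put
$$\delta_n(x, A) = \sum_{i=1}^n (-1)^{i-1} (x, A \setminus \{a_i\}).$$
We identify $T_0$ with~$\ZZ M$, and let $\delta_0 : T_0 \to \ZZ_0$ take
the coefficient of~$1$.
\end{defi}

\begin{lemm}\label{L:Taylor}
The sequence $(T_*, \delta_*)$ is a graded resolution. Its cells are
the pairs $[A] = (m_A, A)$, where $A$ is a finite subset of~$\XX$ with
a common left multiple.
\end{lemm}

\begin{proof}
The condition $A \subseteq \XX(x)$ means that $m_A$ exists and
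$x = ym_A$ for some~$y$, which is unique by right cancellation. So each
pair is uniquely of the form~$y[A]$, and $T_n$ is graded free. The
maps~$\delta_n$ are clearly homogeneous and $\ZZ M$-linear. In height
$x \ne 1$, the sequence is the augmented chain complex of the simplex
on the nonempty set~$\XX(x)$, so it is exact. In height~$1$, it reduces
to an isomorphism $\ZZ \to \ZZ$.
\end{proof}

\subsection{Changing the boundary operator}

The following is the main step.

\begin{prop}\label{P:Conj}
Let $M$ be a left Noetherian monoid and $(C_*, \delta_*)$ a graded
resolution. Then there are $\ZZ M$-linear maps~$\partial_n$ for which
$(C_*, \partial_*)$ is a resolution of the trivial module~$\ZZ$.
\end{prop}

\begin{proof}
Let $C_{-1}$ be the trivial module~$\ZZ$, identified with~$\ZZ_0$ as a
group, and let $u_{-1} = \id$. For $n \ge 0$, we construct a
$\ZZ M$-linear map $\partial_n : C_n \to C_{n-1}$ and a unitriangular
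$\ZZ$-linear map $u_n : C_n \to C_n$ satisfying
\begin{equation}\label{E:Conj}
u_{n-1} \, \partial_n = \delta_n \, u_n.
\end{equation}
This suffices: the~$u_n$ are bijective by Lemma~\ref{L:Inverse}, so, as
a sequence of abelian groups, $(C_*, \partial_*)$ is isomorphic to the
exact sequence~$(C_*, \delta_*)$.

For $n = 0$, take $\partial_0(x) = 1$ for all~$x$ in~$M$, together with
$u_0(1) = 1$ and $u_0(x) = x + 1$ for $x \ne 1$.

Suppose that the construction is done up to degree~$n$. Let
$\partial_{n+1}$ be the $\ZZ M$-linear map whose value on each cell~$e$
of~$C_{n+1}$ is
\begin{equation}\label{E:Bound}
\partial_{n+1}(e) = u_n^{-1} \delta_{n+1}(e).
\end{equation}
By~\eqref{E:Conj}, we have
$\partial_n \partial_{n+1}(e) = u_{n-1}^{-1} \delta_n \delta_{n+1}(e) = 0$,
whence $\partial_n \partial_{n+1} = 0$ by $\ZZ M$-linearity. Next, as
$u_n^{-1}$ is unitriangular, $(\partial_{n+1} - \delta_{n+1})(e)$ is a
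sum of terms of heights $\sqsubset m_e$. Multiplying by the elements
of~$M$ and using~\eqref{E:Compat}, we see that
$\partial_{n+1} - \delta_{n+1}$ is lowering. Therefore the map
$$f = u_n \partial_{n+1} - \delta_{n+1}$$
is lowering too, and it satisfies
$\delta_n f = u_{n-1} \partial_n \partial_{n+1} = 0$.

For each element~$c$ of the $\ZZ$-basis of~$C_{n+1}$, the homogeneous
components of~$f(c)$ thus lie in the kernel of~$\delta_n$. Choose for
each nonzero component a preimage under~$\delta_{n+1}$ of the same
height, and let $g(c)$ be the sum of these preimages. This defines a
lowering map~$g$ with $\delta_{n+1} g = f$. Then $u_{n+1} = \id + g$ is
unitriangular, and
$$\delta_{n+1} u_{n+1} = \delta_{n+1} + f = u_n \partial_{n+1},$$
which is \eqref{E:Conj} in degree~$n+1$.
\end{proof}

\subsection{Applications}

The results stated in the introduction follow at once.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
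Take $\XX$ finite, with $r$~elements. By Lemma~\ref{L:Taylor} and
Proposition~\ref{P:Conj}, the trivial module~$\ZZ$ has a resolution
whose $n$-th term is~$T_n$. This module is free of rank at
most~$\binom{r}{n}$, and it is zero for $n > r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Main}]
By definition, a Garside group~$G$ is the group of fractions of a
submonoid~$M$ which, among other properties, is finitely generated and
locally left Gaussian, and in which any two elements have a common left
multiple. So $G$ is the union of the sets~$x^{-1}M$ with $x \in M$.
This union is directed, since $z \in Mx$ implies
$x^{-1}M \subseteq z^{-1}M$. Hence the right $\ZZ M$-module~$\ZZ G$ is
a directed union of free modules, and it is flat. Moreover
$\ZZ G \otimes_{\ZZ M} \ZZ$ is the trivial module~$\ZZ$, because
$x^{-1}y \otimes 1 = x^{-1}x \otimes 1 = 1 \otimes 1$ for $x$, $y$
in~$M$. It remains to apply $\ZZ G \otimes_{\ZZ M} -$ to the resolution
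of Theorem~\ref{T:Main}.
\end{proof}

\section{Reducing the number of cells}\label{S:Order}

Dehornoy and Lafont prove a more precise form of Theorem~\ref{T:Main},
in which only certain subsets of~$\XX$ are needed. To obtain it, we
apply Proposition~\ref{P:Conj} to a subcomplex of~$T_*$.

\subsection{Order cells}

We keep the notation of Section~\ref{SS:Taylor}, and suppose that, for
each $x \ne 1$, the set~$\XX(x)$ has a least element~$\mu(x)$. This is
automatic when $\XX$ is finite, and it holds for all the orderings
allowed in~\cite{DeL}.

\begin{defi}
A subset $\{a_1 < \cdots < a_n\}$ of~$\XX$ with a common left multiple
is an \emph{order cell} if $a_i = \mu(m_{\{a_i, \ldots, a_n\}})$ for
every~$i$.
\end{defi}

These are the cells of the order resolution. The same condition defines
Lyubeznik's complex~\cite{Lyu}.

\begin{lemm}\label{L:Order}
The pairs $(x, A)$ in which $A$ is an order cell span a subcomplex
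of~$T_*$, and this subcomplex is a graded resolution.
\end{lemm}

\begin{proof}
If $y$ is a right divisor of~$z$, then $\XX(y) \subseteq \XX(z)$. If,
in addition, $\mu(z)$ is a right divisor of~$y$, it follows that
$\mu(y) = \mu(z)$. We use this twice.

First, a subset~$B$ of an order cell~$A$ is an order cell: for $a$
in~$B$, take for $y$ and~$z$ the left lcm's of the elements $\ge a$
of~$B$ and of~$A$ respectively. So we have a subcomplex, and its terms
are graded free on the~$[A]$ with $A$ an order cell.

Second, let $x \ne 1$, and let $A \subseteq \XX(x)$ be an order cell
that does not contain~$\mu(x)$. Then $A' = A \cup \{\mu(x)\}$ is an
order cell. Indeed, $\mu(x)$ is its least element, so the only new
condition is $\mu(x) = \mu(m_{A'})$, and we take $y = m_{A'}$ and
$z = x$. Thus the order cells included in~$\XX(x)$ form a cone with
apex~$\mu(x)$, and the subcomplex is exact in height~$x$. In
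height~$1$, nothing has been removed.
\end{proof}

Combining Lemma~\ref{L:Order} with Proposition~\ref{P:Conj} gives the
precise form of the theorem.

\begin{prop}\label{P:Order}
Let $M$ be a locally left Gaussian monoid, with an ordered generating
set~$\XX$ as above. Then the trivial module~$\ZZ$ has a free resolution
over~$\ZZ M$ whose $n$-th term has a basis indexed by the order cells
with $n$~elements. Its length is the supremum of the sizes of the order
cells, and its terms have finite rank if $\XX$ is finite.
\end{prop}

\begin{rema}
With the natural choice of preimages, we even obtain the boundary
operator of~\cite{DeL}. Let $U_0$ be spanned by~$(1, \emptyset)$ and,
for $n \ge 1$, let $U_n$ be spanned by the pairs~$(x, A)$ of the
subcomplex with $\mu(x) \in A$. By the cone structure, $\delta_n$ maps
$U_n$ bijectively onto the image of~$\delta_n$. So we may choose the
preimages in the proof of Proposition~\ref{P:Conj} so that $u_n - \id$,
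and hence $u_n^{-1} - \id$, takes its values in~$U_n$. Then
$\partial_n$ is injective on~$U_n$, by~\eqref{E:Conj}. It follows
from~\eqref{E:Bound} that $\partial_{n+1}[A]$ is the only
$\partial_n$-cycle congruent to $(m_A, A \setminus \{\min A\})$
modulo~$U_n$. The boundary of~$[A]$ in the order resolution is also a
cycle of this form, so the two operators agree by induction on~$n$.
\end{rema}

\subsection{An example}

In low degrees, the maps~$u_n$ are easy to describe. For $a$ in~$\XX$,
Formula~\eqref{E:Bound} gives $\partial_1[a] = a - 1$. The
corresponding map~$f$ sends $[a]$ to~$0$, and $x[a]$ to~$-x$ when
$x \ne 1$. If we choose for each $x \ne 1$ a decomposition $x = x'b$
with $b \in \XX$, we get
$$u_1[a] = [a], \qquad u_1(x[a]) = x[a] - x'[b].$$
Regard $x[a]$ as the edge from~$x$ to~$xa$ in the Cayley graph. Then
the geometric series for $u_1^{-1}(x[a])$ is the sum of the edges of a
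path from~$1$ to~$xa$.

\begin{exam}
The Gaussian monoid $M = \langle a, b \,;\, aba = b^2 \rangle^+$ is the
one used in~\cite{DeL} to show that a factorization property needed by
Squier fails in general. The left lcm of $a$ and~$b$ is $aba = b^2$,
so, with $a < b$, we have $\delta_2[a, b] = b[b] - ab[a]$. Replacing
each of these two edges by the corresponding path yields
$$\partial_2[a, b] = \bigl([b] + b[b]\bigr)
- \bigl([a] + a[b] + ab[a]\bigr).$$
There is no cell of higher degree. When $a$ and~$b$ are made to act
trivially, $\partial_1$ vanishes and $\partial_2[a, b]$ becomes
$[b] - 2[a]$. Hence $H_1(M, \ZZ) = \ZZ$ and $H_n(M, \ZZ) = 0$ for
$n \ge 2$, in agreement with the homology of the group of fractions,
which is the braid group~$B_3$.
\end{exam}

\end{document}
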